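\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Short proofs for constrained LPP]{Short proofs of the tail bounds for
path-constrained Last-Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among $m$ independent uniform points in a planar domain, let $\cL_m$ be the
largest number that one path can visit while obeying a given constraint. Berger
and Torri found the order of $\cL_m$, with bounds on both tails, for three
constraints: a H\"older condition, an entropy bound on directed paths, and an
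entropy bound on non-directed paths. We give one short proof for all three. The
upper tail needs a single planar integral in place of exact high-dimensional
volumes. The lower tail comes from inspecting the points one at a time, together
with an elementary inequality of Newman in the non-directed case. All constants
are explicit. The original statements fail in a few ranges of the parameters,
for which we give counterexamples and corrected bounds.
\end{abstract}

\maketitle

\section{Introduction}

We begin with Hammersley's problem and its constrained versions, and then compare
our argument with the existing ones. The results are stated in
Section~\ref{sec:dir} for directed paths and in Section~\ref{sec:nondir} for
non-directed paths. They are Theorems~2.1, 2.3 and~3.1 of Berger and
Torri~\cite{BT}, up to four corrections that Appendix~\ref{app} shows to be
necessary. Section~\ref{sec:proofs} contains the proofs, which are
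self-contained. All references to~\cite{BT} are to its arXiv version; we have not
compared it with the journal text.

\subsection{Hammersley's Last-Passage Percolation}

The original Last-Passage Percolation (LPP) problem asks how many of $m$ uniform
points in a square can lie on one increasing path. Hammersley~\cite{Ham} showed
that the answer is asymptotic to a constant times $\sqrt m$. The constant
is~$2$, by work of Logan and Shepp~\cite{LS} and of Vershik and Kerov~\cite{VK},
and the fluctuations were determined by Baik, Deift and Johansson~\cite{BDJ}.
Orders of growth for other classes of curves were obtained by Arias-Castro,
Donoho, Huo and Tovey~\cite{ADHT}, and an exactly solvable variant was studied by
Basdevant and Gerin~\cite{BG}.

\subsection{Path-constrained Last-Passage Percolation}

Let $Z_1,\dots,Z_m$ be independent and uniform in a domain
$\Lambda\subset\bbR^2$ of area $|\Lambda|$, and let
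$\Upsilon_m=\{Z_1,\dots,Z_m\}$. A \emph{path} is a sequence $z_1,\dots,z_k$ of
distinct points. It starts from $z_0=0$, and its \emph{steps} are the vectors
$z_i-z_{i-1}$. A model specifies which paths are \emph{compatible}, and
\[
\cL_m:=\max\{k \,;\ \text{some compatible path consists of $k$ points of }
\Upsilon_m\}.
\]
In the three models below, initial segments of compatible paths are compatible.
Each model comes with an exponent $\kappa$ and a ratio $R$, which compares the
constraint with the size of the domain. In each case we prove that, for fixed
parameters, almost surely
\begin{equation}\label{eq:as}
\frac1{100}\ \le\ \frac{\cL_m}{m\wedge (Rm)^{\kappa}}\ \le\ 16
\qquad\text{for all large enough } m .
\end{equation}

\subsection{Earlier proofs and the present one}

The upper bounds of \cite{BT} rest on exact formulas for the $2k$-dimensional
volume of the set of compatible paths. Each model has its own formula, obtained
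by an induction with Beta integrals and then estimated by Stirling's formula;
see also \cite{BT19,BTW}. We replace the indicator of compatibility by an
exponential that factorizes over the steps, so that only a one-step integral
remains. This is the usual Chernoff device, and Gou\'er\'e and
Marchand~\cite[Lemma~2.1]{GM} applied it in the same way to the Euclidean length
of paths through Poisson points. Baslingker, Spivak and Vir\'ag~\cite{BSV} use an
exponential weight for the quadratic entropy, followed by a multivariate Gaussian
integral and an estimate over the simplex of times. For directed paths we put
the elapsed time in the exponent as well, which removes the simplex.

The lower bounds of \cite{BT} count occupied boxes. For non-directed paths the
boxes are arranged in a spiral. One then has to control the number of empty
boxes, the number of points used, and the gaps between occupied boxes, the last
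through a multinomial comparison with geometric variables. We need none of these
estimates, because \emph{any} $k+1$ points in a suitable disk can be ordered into
a compatible path. This follows from an inequality of Newman~\cite{New} (see also
\cite[Lemma~6.1]{BCD}), whose classical proof we include. For directed paths the
box argument of \cite{BT} is already short, and the gain is smaller. We use a
thin strip of the same order of height as theirs, and select points in it by
R\'enyi's parking rule~\cite{Ren}. One probabilistic lemma then covers all three
lower bounds.

\section{Directed LPP: local and global constraints}\label{sec:dir}

Here $\Lambda=[0,t]\times[-x,x]$ with $t,x>0$, and we write $z_i=(t_i,x_i)$.
A path is \emph{directed} if $0<t_1<\dots<t_k$.

\subsection{The H\"older constraint}

Let $\gamma\ge0$ and $A>0$. A path is compatible if it is directed and
$|x_i-x_{i-1}|\le A(t_i-t_{i-1})^\gamma$ for every $i$. Set
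\[
\kappa=\frac1{1+\gamma},\qquad R=\frac{At^\gamma}{x}.
\]

\begin{theorem}\label{thm:H}
There are $c_1,c_2>0$ depending only on $\gamma$, with
$c_1\le3(1+\gamma)^{-1/2}$, such that for all $t,x,A>0$ and $1\le k\le m$,
\begin{align}
\bbP(\cL_m\ge k)&\le\Big(\frac{c_1Rm}{k^{1+\gamma}}\Big)^k,\label{H-up}\\
\bbP(\cL_m\le k)&\le\exp\Big\{c_2k\Big(1-c_2\Big(\frac R{k^\gamma}\wedge1\Big)
\frac mk\Big)\Big\}.\label{H-low}
\end{align}
Moreover, \eqref{eq:as} holds.
\end{theorem}

\subsection{The entropy constraint}

Let $a>0$, $b\ge0$ and $B>0$; the assumption $a\ge b$ of \cite{BT} is not needed.
A path is compatible if it is directed and
\[
\sum_{i=1}^k\frac{|x_i-x_{i-1}|^a}{(t_i-t_{i-1})^b}\le B .
\]
Set
\[
\kappa=\frac a{a+b+1},\qquad R=\Big(\frac{Bt^b}{x^a}\Big)^{1/a}.
\]

\begin{theorem}\label{thm:E}
There are $c_3,c_4>0$ depending only on $a,b$ such that for all $t,x,B>0$ and
$1\le k\le m$,
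\begin{align}
\bbP(\cL_m\ge k)&\le\Big(\frac{c_3Rm}{k^{(a+b+1)/a}}\Big)^k,\label{E-up}\\
\bbP(\cL_m\le k)&\le\exp\Big\{c_4k\Big(1-c_4\Big(\frac R{k^{(b+1)/a}}\wedge1\Big)
\frac mk\Big)\Big\}.\label{E-low}
\end{align}
Moreover, \eqref{eq:as} holds.
\end{theorem}

\section{Non-directed LPP}\label{sec:nondir}

Now $\Lambda$ is the disk of radius $r$ centered at the origin. Let $a,t,B>0$ and
$b\ge0$. A path is compatible if its entropy, minimized over the durations
$\tau_i>0$ of the steps, is at most~$B$:
\[
\inf_{\tau_1+\dots+\tau_k\le t}\ \sum_{i=1}^k\frac{\|z_i-z_{i-1}\|^a}{\tau_i^b}
=\frac1{t^b}\Big(\sum_{i=1}^k\|z_i-z_{i-1}\|^{a/(b+1)}\Big)^{b+1}\le B .
\]
The identity is H\"older's inequality, with equality for $\tau_i$ proportional to
$\|z_i-z_{i-1}\|^{a/(b+1)}$. Set
\[
\kappa=\frac a{2(b+1)},\qquad R=\Big(\frac{Bt^b}{r^a}\Big)^{2/a}.
\]
This is the only model in which $\kappa$ can exceed $1$.

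\begin{theorem}\label{thm:N}
There is $c_5>0$ depending only on $a,b$ such that, with $c_6=1/50$, for all
$t,r,B>0$,
\begin{align}
\bbP(\cL_m\ge k)&\le\Big(\frac{c_5Rm}{k^{2(b+1)/a}}\Big)^k
&&\text{for }1\le k\le m,\label{N-up}\\
\bbP(\cL_m\le k)&\le\exp\Big\{c_6k\Big(1-c_6\frac{(Rm)^{\kappa\wedge1}}k\Big)\Big\}
&&\text{for }1\le k<m.\label{N-low}
\end{align}
Moreover, \eqref{eq:as} holds.
\end{theorem}

For $\kappa\le1$, inequality \eqref{N-low} is slightly stronger than the bound in
\cite{BT}, which has an additional term $e^{-c_6m}$. For $\kappa>1$ the bound in
\cite{BT} has the power $\kappa$ in place of $\kappa\wedge1$. In that form it is
false, see Appendix~\ref{app}.

\section{Proofs of the results}\label{sec:proofs}

Rescaling the coordinates, we take $\Lambda=[0,1]\times[-1,1]$ in the directed
models, and $\Lambda$ equal to the unit disk in the non-directed one. The three
constraints become, in the order above,
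\[
|x_i-x_{i-1}|\le R(t_i-t_{i-1})^\gamma,\qquad
\sum_i\frac{|x_i-x_{i-1}|^a}{(t_i-t_{i-1})^b}\le R^a,\qquad
\sum_i\|z_i-z_{i-1}\|^{2\kappa}\le R^\kappa .
\]
We write $\nu=\max(1/\kappa-1,0)$ and $g(s)=(e/s)^s\,\Gamma(1+s)$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:up}
Let $\varphi:\bbR^2\to[0,\infty]$ be measurable, with
$\sum_i\varphi(z_i-z_{i-1})\le1/\kappa$ along every compatible path in $\Lambda$.
Then for all $k\ge1$,
\[
\bbP(\cL_m\ge k)\le
\Big(\frac{m\,e^{1/\kappa}}{|\Lambda|}\int_{\bbR^2}e^{-k\varphi}\Big)^k .
\]
\end{lemma}

\begin{proof}
There are at most $m^k$ ordered $k$-tuples of distinct sample points, and each is
uniform in $\Lambda^k$. The indicator that $(z_1,\dots,z_k)\in\Lambda^k$ is
compatible is at most $e^{k/\kappa}\prod_ie^{-k\varphi(z_i-z_{i-1})}$. Integrate
this bound over $z_k,z_{k-1},\dots,z_1\in\bbR^2$, in that order.
\end{proof}

\begin{lemma}\label{lem:low}
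Let $\cF$ be a measurable family of finite subsets of $\Lambda$, with
$\emptyset\in\cF$. Suppose that $\bbP(\Delta\cup\{Z_1\}\in\cF)\ge\theta$ for every
$\Delta\in\cF$ with at most $k$ points. Then $\Upsilon_m$ contains a member of
$\cF$ with $k+1$ points, except with probability at most $e^{k-\theta m/2}$.
\end{lemma}

\begin{proof}
Inspect $Z_1,\dots,Z_m$ in turn. Keep a point if it forms a member of $\cF$
together with the points already kept, and stop once $k+1$ points are kept. Let
$\xi_i=1$ if $Z_i$ is kept or the procedure stopped earlier, and $\xi_i=0$
otherwise. Then $\bbP(\xi_i=1\mid Z_1,\dots,Z_{i-1})\ge\theta$, so
$\bbE[2^{-\sum_i\xi_i}]\le(1-\theta/2)^m$. If fewer than $k+1$ points are kept,
then $\sum_i\xi_i\le k$. By Markov's inequality this has probability at most
$2^k(1-\theta/2)^m$.
\end{proof}

In each model, Lemma~\ref{lem:low} will give
\begin{equation}\label{eq:low}
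\bbP(\cL_m\le k)\le\exp\Big\{k-\frac m{50}\Big(\frac R{(4k)^\nu}\wedge1\Big)\Big\}
\qquad\text{for all }k\ge1 .
\end{equation}
To reach the form used in the theorems, note that $1\wedge e^y\le e^{cy}$ for
$y\in\bbR$ and $0<c\le1$. Hence, for a probability $p$,
\begin{equation}\label{eq:form}
p\le e^{k-cX}\quad\Longrightarrow\quad p\le\exp\{ck(1-cX/k)\}.
\end{equation}

\subsection{Entropy-constrained LPP}

Here $\nu=(b+1)/a$.

\smallskip\noindent\emph{Upper bound.}
Let $s=1+b/a$, so that $s+1/a=1/\kappa$. Put
\[
\varphi(u,y)=su+\frac{|y|^a}{aR^au^b}\quad\text{for }u>0,
\]
and $\varphi=\infty$ for $u\le0$. Along a compatible path the first terms add up
to at most $s$, and the second terms to at most $1/a$. Integrating first in $y$,
\[
\int e^{-k\varphi}
=2R\,\Gamma(1+\tfrac1a)\Big(\frac ak\Big)^{1/a}\int_0^\infty u^{s-1}e^{-ksu}\dd u
=2R\,\Gamma(1+\tfrac1a)\Big(\frac ak\Big)^{1/a}\frac{\Gamma(s)}{(ks)^s}.
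\]
Lemma~\ref{lem:up} gives \eqref{E-up} with $c_3=g(1/a)\,g(s)/s$.

\smallskip\noindent\emph{Lower bound.}
Let $\eta=1/(4k)$ and $h=R\eta^\nu/2$. Let $\cF$ consist of the finite subsets of
the strip $\{(u,y)\in\Lambda\,;\ |y|\le h\}$ whose points have times at least
$\eta$ away from each other and from~$0$. A member with at most $k$ points
excludes a set of times of length at most $(2k+1)\eta\le3/4$. So
Lemma~\ref{lem:low} applies with $\theta=(h\wedge1)/4$.

Order a member with $k+1$ points by time. Each step $(u,y)$ satisfies
\begin{equation}\label{eq:step}
u\ge\eta,\qquad |y|\le R\eta^\nu ,
\end{equation}
so the entropy is at most $(k+1)R^a\eta\le R^a$ and the path is compatible. This
proves \eqref{eq:low}. By \eqref{eq:form}, we get \eqref{E-low} with
$c_4=4^{-\nu}/50$.

\subsection{H\"older-constrained LPP}

Here $\nu=\gamma$.

\smallskip\noindent\emph{Upper bound.}
Let $s=1+\gamma=1/\kappa$. Put $\varphi(u,y)=su$ if $u>0$ and $|y|\le Ru^\gamma$,
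and $\varphi=\infty$ otherwise. Then $\int e^{-k\varphi}=2R\,\Gamma(s)(ks)^{-s}$,
and Lemma~\ref{lem:up} gives \eqref{H-up} with $c_1=g(s)/s$. The additional claim
$c_1\le3/\sqrt s$ follows from Stirling's bound
$g(s)\le\sqrt{2\pi s}\,e^{1/(12s)}$.

\smallskip\noindent\emph{Lower bound.}
Use the same family $\cF$. By \eqref{eq:step}, each step satisfies
$|y|\le Ru^\gamma$. This proves \eqref{eq:low}, and hence \eqref{H-low} with
$c_2=4^{-\gamma}/50$.

\subsection{Non-directed LPP}\mbox{}

\smallskip\noindent\emph{Upper bound.}
Put $\varphi(z)=\|z\|^{2\kappa}/(\kappa R^\kappa)$. In polar coordinates,
$\int e^{-k\varphi}=\pi R\,\Gamma(1+1/\kappa)(\kappa/k)^{1/\kappa}$.
Lemma~\ref{lem:up} gives \eqref{N-up} with $c_5=g(1/\kappa)$.

\smallskip\noindent\emph{Lower bound.}
We use the following deterministic fact.

\begin{lemma}[Newman]\label{lem:N}
Let $T$ be a closed isosceles right triangle with hypotenuse $[u,v]$. For every
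finite set $S\subset T$, one can go from $u$ to $v$ through the points of $S$, in
some order, so that the squared lengths of the steps add up to at most
$\|u-v\|^2$.
\end{lemma}

\begin{proof}
This is clear if $S$ is empty. If $S$ is a single point, it holds because $T$
lies in the disk with diameter $[u,v]$. In general, the altitude from the third
vertex $w$ bisects $T$ into isosceles right triangles with hypotenuses $[u,w]$
and $[w,v]$. Assign each point of $S$ to one half containing it, and suppose the
claim holds in both halves. Joining the two routes gives a total of at most
$\|u-w\|^2+\|w-v\|^2=\|u-v\|^2$. Now skip the junction $w$. Its neighbors $z,z'$
on the route lie in $T$, so $(z-w)\cdot(z'-w)\ge0$ and
$\|z-z'\|^2\le\|z-w\|^2+\|w-z'\|^2$. Thus the claim holds in $T$. After finitely
many rounds of bisection every triangle contains at most one point of $S$, so the
lemma follows by induction on the number of rounds.
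\end{proof}

The disk $D_\rho=\{\|z\|\le\rho\}$ is inscribed in an isosceles right triangle
with squared hypotenuse $4(1+\sqrt2)^2\rho^2<24\rho^2$. Order any $k+1$ points of
$D_\rho$ by Lemma~\ref{lem:N}, drop $u$ and $v$, and start from the origin
instead. The squared steps add up to at most $25\rho^2$. Therefore
\[
\Big(\sum_{i=1}^{k+1}\|z_i-z_{i-1}\|^{2\kappa}\Big)^{1/\kappa}
\le(k+1)^\nu\sum_{i=1}^{k+1}\|z_i-z_{i-1}\|^2\le25\,(4k)^\nu\rho^2 ,
\]
by Jensen's inequality if $\kappa\le1$, and by monotonicity of $\ell^p$ norms if
$\kappa>1$. The path is thus compatible for
\[
\rho^2=\frac R{25\,(4k)^\nu}\wedge1 .
\]
Lemma~\ref{lem:low}, applied to all finite subsets of $D_\rho$, gives
$\bbP(\cL_m\le k)\le e^{k-\rho^2m/2}$. This proves \eqref{eq:low}.

To obtain \eqref{N-low}, let $X=(Rm)^{\kappa\wedge1}$, and observe that
\begin{equation}\label{eq:X}
\frac{Rm}{(4k)^\nu}=X\Big(\frac X{4k}\Big)^\nu\ge X\qquad\text{if }4k\le X .
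\end{equation}
By \eqref{eq:form} it suffices to show that $\bbP(\cL_m\le k)\le e^{k-X/50}$ for
$k<m$. If $4k>X$, the right side exceeds $1$. If $\rho=1$, any $k+1$ sample
points lie on a compatible path, so the left side is $0$. In the remaining case
$\rho^2m\ge X/25$ by \eqref{eq:X}, as required.

\subsection{The almost sure bounds}

Let $K=(Rm)^\kappa$ and $M=m\wedge K$. Both grow like positive powers of $m$.

Suppose first that $\kappa\le1$, in any of the three models. Integrating the
inequality $v^se^{-v}\le(2s/e)^se^{-v/2}$ over $v>0$ gives $g(s)\le2^{1+s}$. So
the constant $c_1$, $c_3$ or $c_5$ of the model is at most
$2^{2+1/\kappa}\le8^{1/\kappa}$, and $\bbP(\cL_m\ge k)\le(8K/k)^{k/\kappa}$. Take
$k=\lceil16K\rceil$ in this bound, and $k=\lfloor M/100\rfloor$ in \eqref{eq:low}
and \eqref{eq:X}. For large $m$ we get
\[
\bbP(\cL_m\ge16K)\le2^{-16K},\qquad \bbP(\cL_m\le M/100)\le e^{-M/100}.
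\]
Since also $\cL_m\le m$, the Borel--Cantelli lemma gives \eqref{eq:as}.

There remains the non-directed model with $\kappa>1$. Then $M=m$ for large $m$,
so only the lower bound needs proof. Let $T\subset\Lambda$ be an isosceles right
triangle with hypotenuse from $0$ to $(1,0)$; it has probability $1/(4\pi)$.
After $j$ rounds of bisection we have $2^j$ triangles, whose hypotenuses have
length $2^{-j/2}$ and form a polygonal line from $0$ to $(1,0)$. Almost surely no
sample point lies on their edges.

Suppose that each of these triangles contains a sample point. Apply
Lemma~\ref{lem:N} in each and join the routes. The squared steps are at most
$2^{-j}$, and their sum is at most $1$. Now skip the junctions and drop the
endpoint $(1,0)$. No two junctions are consecutive, so each new step replaces at
most two old ones. The squared steps are now at most $4\cdot2^{-j}$, and their
sum is at most $2$. We have a path through all of $\Upsilon_m\cap T$ with
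\[
\sum_i\|z_i-z_{i-1}\|^{2\kappa}\le2\,(4\cdot2^{-j})^{\kappa-1}.
\]
Fix $j=j(R,\kappa)$ so that the right side is at most $R^\kappa$. A union bound
over the triangles, and Lemma~\ref{lem:low} applied to all finite subsets of $T$,
give
\[
\bbP(\cL_m\le m/100)\le2^je^{-2^{-j}m/(4\pi)}+e^{m/100-m/(8\pi)} .
\]
This is summable in $m$, which completes the proof of Theorems~\ref{thm:H},
\ref{thm:E} and~\ref{thm:N}.\qed

\appendix

\section{Comparison with the original statements}\label{app}

In four places our statements do not imply those printed in \cite{BT}. In each
of them the printed statement is false.

\subsection{The exponent in the directed entropy bound}

The lower-tail bound of \cite[Theorem~2.3]{BT} has $k^{(a+b)/a}$ where
\eqref{E-low} has $k^{(b+1)/a}$. This appears to be a misprint, since the boxes
in its proof have height of order $k^{-(b+1)/a}$. For $a\ge1$ the printed bound
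follows from \eqref{E-low}. For $a<1$, take $R=1$ and $k=\lfloor m^\alpha\rfloor$
with $\frac a{a+b+1}<\alpha<\frac a{2a+b}$. The printed bound would give
$\bbP(\cL_m\le k)\to0$, whereas \eqref{E-up} gives $\bbP(\cL_m\ge k)\to0$.

\subsection{The normalization when $\gamma=0$}

In the directed models, \cite{BT} normalizes $\cL_m$ by $(Rm)^\kappa$. This
equals $m\wedge(Rm)^\kappa$ for large $m$, except in the H\"older model with
$\gamma=0$ and $R>1$. There $\cL_m/(Rm)\le1/R$, so a lower bound independent of
$R$ requires the minimum with $m$. If the constant may depend on $R$, the printed
statement follows from \eqref{eq:as}.

\subsection{The non-directed bound at $k=m$}

In our notation, \cite[Theorem~3.1]{BT} asserts that for some $c>0$ independent
of $R$, and all $1\le k\le m$,
\begin{equation}\label{eq:printed}
\bbP(\cL_m\le k)\le e^{-cm}+\exp\{ck-c^2(Rm)^\kappa\}.
\end{equation}
For $k=m$ the left side is $1$, while the right side tends to $e^{-cm}$ as
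$R\to\infty$. This value of $k$ must therefore be excluded.

\subsection{The non-directed bound when $\kappa>1$}

After rescaling, the first point of a compatible path lies within distance
$\sqrt R$ of the origin. Hence, for $R\le1/2$ and every $k\ge1$,
\begin{equation}\label{eq:hole}
\bbP(\cL_m\le k)\ge\bbP(\cL_m=0)=(1-R)^m\ge e^{-2Rm}.
\end{equation}
Take $k=1$ and $R=m^{1/\kappa-1}$. Then \eqref{eq:printed} would give
$\exp(-2m^{1/\kappa})\le e^{-cm}+e^{c-c^2m}$, which fails for large $m$. In the
same way, \eqref{eq:hole} shows that no power of $Rm$ larger than $1$ is possible
in \eqref{N-low}. The almost sure statement of \cite[Theorem~3.1]{BT} remains
true in this range, by \eqref{eq:as}.

\end{document}
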